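\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}
\hypersetup{colorlinks=true}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{question}{Question}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}

\title{Sharp exponents in Meyer's theorem for $\star$-approximate lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Machado extended Meyer's theorem to all second countable locally compact groups by showing that the eighth power of a $\star$-approximate lattice $\Lambda$ contains a model set. We prove that the optimal exponent is four. More precisely, $\Lambda^2$ contains a model set up to a negligible error, $\Lambda^3$ contains a translate of a model set, $\Lambda^4$ contains a model set, and $\Lambda^5$ contains a model set that contains $\Lambda$. None of these exponents can be lowered.

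The exponent four is needed inside every lattice of a connected Lie group that is not virtually abelian. For the lattice $\mathbb{Z}$, deciding whether it is needed is equivalent to Katznelson's question on Bohr recurrence. Finally, we exhibit a model set none of whose powers is a strong approximate lattice.
\end{abstract}

\maketitle

\section{Introduction}

A symmetric subset $\Lambda$ of a group is an \emph{approximate subgroup} if it contains the identity and finitely many left translates of $\Lambda$ cover $\Lambda^2$. Meyer \cite{Mey72} discovered that, up to commensurability, a single construction accounts for all uniformly discrete and relatively dense approximate subgroups of a locally compact abelian group $G$. The construction makes sense for any locally compact $G$. Take a locally compact group $H$, a lattice $\Delta\subset G\times H$ that projects injectively to $G$ and densely to $H$, and a symmetric relatively compact neighbourhood $W$ of the identity in $H$. The associated \emph{model set} is
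$$M=p_G\big(\Delta\cap(G\times W)\big).$$

Beyond abelian groups there are several notions of approximate lattice, and not all of them lead to model sets \cite{Hru20}. The \emph{strong approximate lattices} of Bj\"orklund and Hartnick \cite{BH18} and the more general \emph{$\star$-approximate lattices} of Machado \cite{Mac23a} are defined by the existence of an invariant probability measure on a space of point sets, see \S\ref{Subsection: Definitions}. In his comparison of these notions, Machado proved that $\Lambda^8$ contains a model set for every $\star$-approximate lattice $\Lambda$ \cite[Thm.~1.1(1)]{Mac23c}. For amenable $G$ he had obtained the exponent $4$ in \cite{Mac23b}.

We determine exactly at which powers model sets appear. Call $N\subset G$ \emph{negligible} (with respect to $\Lambda$) if it is empty, or if there is an infinite set $D\subset\Lambda$ such that $\sup_{g\in G}|N\cap gD|<\infty$. This is a form of having density zero that does not require amenability, see Remark \ref{Remark: Negligible}.

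\begin{theorem}\label{Theorem: Main}
Let $\Lambda$ be a $\star$-approximate lattice in a second countable locally compact group $G$. There are model sets $M$ and $M'$, coming from the same lattice $\Delta\subset G\times H$, such that:
\begin{enumerate}
\item $M\setminus\Lambda^2$ is negligible;
\item $\lambda M\subset\Lambda^3$ for some $\lambda\in\Lambda$;
\item $M\subset\Lambda^4$;
\item $\Lambda\subset M'\subset\Lambda^5$.
\end{enumerate}
Moreover, there is a strong approximate lattice in an amenable group for which none of the exponents $2,3,4,5$ can be lowered, whatever the choice of model sets.
\end{theorem}

For $G=\mathbb{Z}$, part (3) is due to Bogolyubov \cite{Bog39} and part (1) to F{\o}lner \cite{Fol54}. Related results for countable groups, including the presence of translates of Bohr sets in triple products, are in \cite{BF15,BG19}. The pattern of (1)--(3) also appears in Hrushovski's stabilizer theorem \cite[Thm.~3.5]{Hru12}.

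The proof in \cite{Mac23c} combines transverse measures with the Massicot--Wagner argument. Ours starts from the autocorrelation of the invariant measure, as in \cite{BHP18}, which is a positive definite function supported on $\Lambda^2$. We find $H$ as the minimal ideal of a semigroup of non-zero operators. This is a locally compact version of the method of de Leeuw and Glicksberg \cite{dLG61}. In the abelian case, the idea of building $H$ from an autocorrelation goes back to Baake and Moody \cite{BM04}.

\subsection{Optimality inside lattices}
The example in Theorem \ref{Theorem: Main} lives in a locally finite group. The exponent $4$ is also optimal in the groups usually considered in the theory.

\begin{theorem}\label{Theorem: Lattices}
Let $\Gamma$ be a lattice in a second countable locally compact group $G$. Suppose that one of the following holds:
\begin{enumerate}
\item $G$ is a connected Lie group and $\Gamma$ is not virtually abelian;
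\item $\Gamma$ has a finitely generated linear quotient that is not virtually abelian.
\end{enumerate}
Then there is a strong approximate lattice $\Lambda\subset\Gamma$, commensurable with $\Gamma$, such that $\Lambda^3$ contains no model set.
\end{theorem}

This covers every non-compact connected semi-simple Lie group, of any rank. It also covers the Heisenberg group, so the exponent of \cite{Mac23b} is optimal for connected amenable groups. The source of the examples is that the Bohr topology of $\Gamma$ is too coarse on suitable subgroups, a phenomenon close to the one studied by Thom \cite{Tho13}.

Theorem \ref{Theorem: Lattices} leaves out the virtually abelian lattices, and we do not settle that case. It contains a question of Katznelson \cite{Kat01}, whose history is told in \cite{GKR22}: is $A-A$ a Bohr neighbourhood of $0$ for every syndetic $A\subset\mathbb{Z}$?

\begin{proposition}\label{Proposition: Abelian}
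If Katznelson's question has a positive answer, then $\Lambda+\Lambda$ contains a model set for every $\star$-approximate lattice $\Lambda\subset\mathbb{Z}$ of $\mathbb{R}$. If it has a negative answer, then the conclusion of Theorem \ref{Theorem: Lattices} holds for every infinite lattice in a connected Lie group.
\end{proposition}

We also do not treat commensurability classes that contain no lattice.

\begin{question}
Does the conclusion of Theorem \ref{Theorem: Lattices} hold in the commensurability class of every model set of a connected Lie group that is not commensurable with a set of commuting elements?
\end{question}

\subsection{Model sets without strong powers}
One could hope that some power of a $\star$-approximate lattice is strong. For each $m$, \cite[Prop.~1.2]{Mac23c} provides a set commensurable with a lattice whose first $m$ powers are not strong. Those powers are not $\star$-approximate lattices either. We show that all powers can fail at once, even for a model set.

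\begin{proposition}\label{Proposition: No strong power}
Let $F$ be the free group of rank $2$. There is a model set $\Lambda\subset F\times\mathbb{R}$ which is a $\star$-approximate lattice and such that $\Lambda^n$ is not a strong approximate lattice for any $n\geq1$.
\end{proposition}

Approximate lattices in $F\times\mathbb{R}$ without invariant measures were built in \cite{BH23} by shifting the window of a model set according to a quasi-morphism. We vary the length of the window instead.

\subsection{Outline of the paper}
Definitions and facts on Bohr neighbourhoods are collected in \S\ref{Section: Preliminaries}. In \S\ref{Section: Semigroup} we construct the group $H$. Parts (1)--(4) of Theorem \ref{Theorem: Main} follow in \S\ref{Section: Autocorrelation}, and their optimality in \S\ref{Section: Example}. Theorem \ref{Theorem: Lattices} and Proposition \ref{Proposition: Abelian} are proved in \S\ref{Section: Lattices}, and Proposition \ref{Proposition: No strong power} in \S\ref{Section: No strong power}.

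\section{Preliminaries}\label{Section: Preliminaries}

\subsection{Approximate lattices}\label{Subsection: Definitions}
Let $G$ be a second countable locally compact group. Let $\Lambda\subset G$ be an approximate subgroup that is \emph{uniformly discrete}, meaning that $e$ is isolated in $\Lambda^2$. Then every power of $\Lambda$ meets compact sets in finite sets. In particular $\langle\Lambda\rangle$ is countable. The group $G$ acts by left translations on the compact space $\mathcal{C}(G)$ of its closed subsets, endowed with the Chabauty--Fell topology. We write
$$\Omega_\Lambda=\overline{\{g\Lambda:g\in G\}}\ \subset\ \Omega^{ext}_\Lambda=\{X\in\mathcal{C}(G):X^{-1}X\subset\Lambda^2\}.$$
A measure on $\mathcal{C}(G)$ is \emph{proper} if it gives no mass to $\{\emptyset\}$.

\begin{definition}[\cite{BH18,Mac23a,Hru20}]
The set $\Lambda$ is a \emph{strong approximate lattice} if $\Omega_\Lambda$ carries a proper $G$-invariant Borel probability measure. It is a \emph{$\star$-approximate lattice} if $\Omega^{ext}_\Lambda$ does. It is an \emph{approximate lattice} if $\Lambda\mathcal{F}=G$ for a Borel set $\mathcal{F}$ of finite left Haar measure.
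\end{definition}

We use the following known facts.

\begin{lemma}[{\cite[\S8]{Mac23c}, \cite[App.~A]{Hru20}}]\label{Lemma: Known}
Every $\star$-approximate lattice is an approximate lattice. A group containing an approximate lattice is unimodular, and an approximate lattice that is a subgroup is a lattice. Two nested approximate lattices are commensurable.
\end{lemma}

A subset $A$ of a discrete group $\Gamma$ is \emph{syndetic} if $AF=\Gamma$ for some finite $F$. A symmetric syndetic set containing $e$ is an approximate subgroup commensurable with $\Gamma$, and the empty set is not a limit of its left translates.

\subsection{Model sets and Bohr neighbourhoods}
Given $\Delta\subset G\times H$ as in the introduction, let $\tau:p_G(\Delta)\to H$ be the homomorphism whose graph is $\Delta$. The model set with window $W$ is then $\tau^{-1}(W)$.

A subset of a discrete group $\Gamma$ is a \emph{Bohr neighbourhood} if it contains $\rho^{-1}(U)$, where $\rho$ is a homomorphism to a compact group and $U$ is a neighbourhood of the identity. By the Peter--Weyl theorem, $\rho$ can be taken to be a finite-dimensional unitary representation. Finite intersections of Bohr neighbourhoods are Bohr neighbourhoods.

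\begin{lemma}\label{Lemma: Bohr}
A Bohr neighbourhood in a finite index subgroup of $\Gamma$ is a Bohr neighbourhood in $\Gamma$. The image of a Bohr neighbourhood under a surjective homomorphism $q$ is a Bohr neighbourhood.
\end{lemma}

\begin{proof}
For the first claim, induce the unitary representation to $\Gamma$. For the second, let $\rho:\Gamma\to K$ have dense image and let $U\ni e$ be open. The closure $K_0$ of $\rho(\ker q)$ is normal, so $\rho$ descends to a homomorphism $q(\Gamma)\to K/K_0$. As $U$ is open, $UK_0=U\rho(\ker q)$. Hence the preimage of $UK_0/K_0$ in $q(\Gamma)$ is $q(\rho^{-1}(U))$.
\end{proof}

\begin{lemma}\label{Lemma: Model sets in lattices}
Let $\Gamma$ be a lattice in $G$ and let $M=\tau^{-1}(W)$ be a model set contained in $\Gamma$. Then $\tau$ is defined and has relatively compact image on a finite index subgroup of $\Gamma$. In particular, $M$ is a Bohr neighbourhood in $\Gamma$.
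\end{lemma}

\begin{proof}
Let $W_0$ be the interior of $W$, and put $H_1=\langle W_0\rangle$ and $\Gamma_1=\tau^{-1}(H_1)$. Since $\tau$ has dense image, $\Gamma_1$ is generated by $\tau^{-1}(W_0)$. So $\Gamma_1\subset\Gamma$. The graph $\Delta_1$ of $\tau|_{\Gamma_1}$ is a lattice in the open subgroup $G\times H_1$. It is therefore a lattice in the intermediate closed subgroup $\Gamma\times H_1$ \cite[Lem.~1.6]{Rag72}. If $T$ is a set of representatives of $\Gamma/\Gamma_1$, then $T\times H_1$ is a fundamental domain for $\Delta_1$ in this subgroup. Thus $T$ is finite and $H_1$ is compact. The last assertion follows from Lemma \ref{Lemma: Bohr}.
\end{proof}

\section{A locally compact group from a positive definite function}\label{Section: Semigroup}

No ambient topology is involved in this section.

\begin{proposition}\label{Proposition: Semigroup}
Let $\Lambda$ be an approximate subgroup generating a countable group $\Gamma$. Let $\pi$ be a unitary representation of $\Gamma$ on $\mathcal{H}$ with a cyclic vector $\xi$. Suppose that:
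\begin{itemize}
\item[(a)] $\phi(\gamma):=\langle\pi(\gamma)\xi,\xi\rangle$ vanishes outside $\Lambda^2$;
\item[(b)] $0$ is not in the weak closure of $\pi(\Lambda)\xi$.
\end{itemize}
Then there are a second countable locally compact group $H$, a homomorphism $\tau:\Gamma\to H$ with dense image, and an open neighbourhood $U$ of the identity in $H$ such that $\tau(\Lambda)$ is relatively compact and:
\begin{enumerate}
\item $\tau^{-1}(W)\setminus\Lambda^2$ is negligible for every compact $W\subset U$;
\item $\tau^{-1}(Uh)\subset\Lambda^3$ for some $h\in\overline{\tau(\Lambda)}$;
\item $\tau^{-1}(U)\subset\Lambda^4$.
\end{enumerate}
\end{proposition}

Operators will carry the weak operator topology. It makes the unit ball compact and metrizable, the adjoint continuous, and multiplication separately continuous. For $A\subset\Gamma$, let $[A]$ be the closure of $\pi(A)$. Then $[A][B]\subset[AB]$ and $[A]^*=[A^{-1}]$. Put $S=[\Gamma]$ and $S^\times=S\setminus\{0\}$. The space $S^\times$ is locally compact.

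\begin{lemma}\label{Lemma: No zero divisors}
We have $S^\times=\bigcup_n[\Lambda^n]=\pi(\Gamma)[\Lambda]$. In particular, $S^\times$ is closed under products and adjoints.
\end{lemma}

\begin{proof}
Each $\Lambda^n$ is covered by finitely many left $\Gamma$-translates of $\Lambda$, so $[\Lambda^n]\subset\pi(\Gamma)[\Lambda]$. By (b), the latter set does not contain $0$. Conversely, take $s\in S^\times$. As $\xi$ is cyclic, there are $a,b\in\Gamma$ with $\langle s\pi(a)\xi,\pi(b)\xi\rangle\neq0$. This is an open condition on $s$. By (a), $\pi(\gamma)$ can satisfy it only if $\gamma\in b\Lambda^2a^{-1}$. So $s\in[b\Lambda^2a^{-1}]$, which lies in some $[\Lambda^n]$.
\end{proof}

\begin{lemma}\label{Lemma: Minimal ideal}
There is an orthogonal projection $p\in S^\times$ commuting with $S$ such that $H:=S^\times p$ is a locally compact group with identity $p$. Moreover, $H$ meets $[\Lambda]$.
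\end{lemma}

\begin{proof}
By Lemma \ref{Lemma: No zero divisors}, every non-empty left ideal of $S^\times$ meets the compact set $[\Lambda]$. Zorn's lemma therefore gives a minimal non-empty left ideal $I$ among those that are closed in $S^\times$. For $s\in I$, the left ideal $S^\times s=Ss\setminus\{0\}$ is closed in $S^\times$, so it equals $I$. Given $s\in I$ and $t\in S^\times$, apply this to $ts\in I$ to find $t'\in S^\times$ with $t'ts=s$. All these operators are contractions, whence
\begin{equation}\label{Equation: Isometry}
\|tsv\|=\|sv\|\qquad(s\in I,\ t\in S^\times,\ v\in\mathcal{H}).
\end{equation}

Pick $s_0\in I$ and set $p=s_0^*s_0\in I$. Taking $s=t=p$ in \eqref{Equation: Isometry} gives $p^4=p^2$. As $p$ is positive, it is an orthogonal projection. Next take $s=p$ and $t=\pi(\gamma)p\pi(\gamma)^{-1}$. The projection $t$ is isometric on $p\mathcal{H}$, so $p\mathcal{H}\subset\pi(\gamma)p\mathcal{H}$. This holds for every $\gamma$. Therefore $p$ commutes with $\pi(\Gamma)$, and thus with $S$.

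Now $H=S^\times p=I$ is a monoid with identity $p$. If $h\in H$ and $t'hp=p$, then $t'p$ is a left inverse of $h$. So $H$ is a group. By \eqref{Equation: Isometry}, it consists of unitary operators of $p\mathcal{H}$ extended by zero. The weak operator topology is a group topology on unitary operators. Finally, $H$ is closed in $S^\times$, hence locally compact.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Proposition: Semigroup}]
Define $\tau(\gamma)=\pi(\gamma)p$. This is a homomorphism to $H$ with dense image, and $\tau(\Lambda)$ lies in the compact subset $[\Lambda]p$ of $H$. Let $\psi(s)=\langle s\xi,\xi\rangle$ for $s\in S$, and put
$$U=\{h\in H:\psi(h)\neq0\}.$$
Since $\xi$ is cyclic and $p\neq0$ commutes with $\pi(\Gamma)$, we have $\psi(p)=\|p\xi\|^2>0$. So $U$ is an open neighbourhood of $p$. By (a), the inequality $\psi(p)\neq0$ also shows that $p\in[\Lambda^2]$.

Suppose that $s\in H\cap[A]$ and $\tau(\gamma)s\in U$. Then $\psi(\pi(\gamma)s)\neq0$. Approximating $s$ by elements of $\pi(A)$, we find $a\in A$ with $\phi(\gamma a)\neq0$. Thus
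\begin{equation}\label{Equation: Key}
\tau^{-1}(Us^{-1})\subset\Lambda^2A^{-1}\qquad(s\in H\cap[A]).
\end{equation}
With $A=\Lambda^2$ and $s=p$, this is (3). Choose $s_1\in H\cap[\Lambda]$. Then $s_1=s_1p\in\overline{\tau(\Lambda)}$, and \eqref{Equation: Key} gives (2) with $h=s_1^{-1}$.

It remains to prove (1). Put $\eta=\xi-p\xi$, so that
$$\phi(\gamma)=\psi(\tau(\gamma))+\langle\pi(\gamma)\eta,\eta\rangle.$$
Let $W\subset U$ be compact, and suppose that $N=\tau^{-1}(W)\setminus\Lambda^2$ is not empty. Let $c=\min_W|\psi|>0$. For $\gamma\in N$ we have $\phi(\gamma)=0$, so $|\langle\pi(\gamma)\eta,\eta\rangle|\geq c$. In particular $\eta\neq0$.

Since $s_1\eta=s_1p\eta=0$, the weak closure of $\pi(\Lambda)\eta$ contains $0$. We may thus choose $\lambda_1,\lambda_2,\ldots\in\Lambda$ inductively such that
$$|\langle\pi(\lambda_i)\eta,\pi(\lambda_j)\eta\rangle|\leq2^{-j}\|\eta\|^2\qquad(i<j).$$
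The $\lambda_i$ are distinct. The off-diagonal entries in row $i$ of the Gram matrix of the vectors $\pi(\lambda_i)\eta$ have absolute sum at most $i2^{-i}\|\eta\|^2$. This matrix therefore has norm at most $2\|\eta\|^2$. For every $g\in\Gamma$ we get
$$c^2\,|\{i:g\lambda_i\in N\}|\leq\sum_i|\langle\pi(\lambda_i)\eta,\pi(g)^{-1}\eta\rangle|^2\leq2\|\eta\|^4.$$
So $D=\{\lambda_1,\lambda_2,\ldots\}$ shows that $N$ is negligible.
\end{proof}

\section{The autocorrelation of a $\star$-approximate lattice}\label{Section: Autocorrelation}

Let $\Lambda\subset G$ be a $\star$-approximate lattice and let $\Gamma=\langle\Lambda\rangle$. Fix a proper $G$-invariant Borel probability measure $\nu$ on $\Omega^{ext}_\Lambda$ and a Haar measure $m$ on $G$. By Lemma \ref{Lemma: Known}, $m$ is bi-invariant.

\begin{lemma}\label{Lemma: Autocorrelation}
There is a cyclic unitary representation of $\Gamma$ satisfying (a) and (b) of Proposition \ref{Proposition: Semigroup}.
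\end{lemma}

\begin{proof}
For $a,b\in\Gamma$, the map $B\mapsto\int|Xa\cap Xb\cap B|\,d\nu(X)$ is a left-invariant Borel measure on $G$. It is finite on compact sets because $X^{-1}X\subset\Lambda^2$. So it equals $\kappa(a,b)\,m$ for some $\kappa(a,b)\geq0$. Right invariance of $m$ gives $\kappa(a\gamma,b\gamma)=\kappa(a,b)$ for all $\gamma\in\Gamma$. Set $\phi(\gamma)=\kappa(\gamma^{-1},e)$, so that $\phi(b^{-1}a)=\kappa(a^{-1},b^{-1})$.

Fix a compact neighbourhood $V$ of $e$. For $a_1,\ldots,a_n\in\Gamma$ and $c_1,\ldots,c_n\in\mathbb{C}$,
\begin{equation}\label{Equation: Positive}
m(V)\sum_{i,j}c_i\overline{c_j}\,\phi(a_j^{-1}a_i)=\int\sum_{y\in V}\Big|\sum_ic_i\mathbf{1}_{Xa_i^{-1}}(y)\Big|^2d\nu(X).
\end{equation}
Hence $\phi$ is positive definite. We have $\phi(e)>0$ because $\nu$ is proper. Let $(\pi,\mathcal{H},\xi)$ be the associated cyclic representation. If $\phi(\gamma)\neq0$, then $X\gamma^{-1}$ meets $X$ for some $X\in\Omega_\Lambda^{ext}$, and $\gamma\in X^{-1}X\subset\Lambda^2$. This is (a).

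Now take $a_i\in\Lambda$ and $c_i\geq0$ with $\sum c_i=1$. The function $f_X=\sum c_i\mathbf{1}_{Xa_i^{-1}}$ is supported on $X\Lambda$, and $\int\sum_{y\in V}f_X(y)\,d\nu=\phi(e)m(V)$. Since $(X\Lambda)^{-1}X\Lambda\subset\Lambda^4$, the set $X\Lambda\cap V$ has at most $C=|\Lambda^4\cap V^{-1}V|$ elements. The Cauchy--Schwarz inequality and \eqref{Equation: Positive} yield
$$\Big\|\sum_ic_i\pi(a_i)\xi\Big\|^2\geq\frac{\phi(e)^2m(V)}{C}>0.$$
So the closed convex hull of $\pi(\Lambda)\xi$ does not contain $0$. This hull is weakly closed, and (b) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Theorem: Main}(1)--(4)]
Let $H,\tau,U$ and $h$ be given by Lemma \ref{Lemma: Autocorrelation} and Proposition \ref{Proposition: Semigroup}. As $h\in\overline{\tau(\Lambda)}$, there is $\lambda\in\Lambda$ with $\tau(\lambda)\in Uh$. Choose a compact symmetric neighbourhood $W\subset U$ of the identity such that $\tau(\lambda)W\subset Uh$.

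We check that the graph $\Delta$ of $\tau$ is a lattice in $G\times H$. It is discrete because $\tau^{-1}(U)\subset\Lambda^4$. By Lemma \ref{Lemma: Known}, $G=\Lambda\mathcal{F}$ with $m(\mathcal{F})<\infty$. Given $(g,k)\in G\times H$, choose $\gamma\in\Gamma$ with $\tau(\gamma)^{-1}k\in W$, and then $\lambda'\in\Lambda$ with $\gamma^{-1}g\in\lambda'\mathcal{F}$. We obtain
$$(g,k)\in\big(\gamma\lambda',\tau(\gamma\lambda')\big)\cdot\big(\mathcal{F}\times\overline{\tau(\Lambda)}\,W\big).$$
The set in the second bracket has finite Haar measure, so $\Delta$ is a lattice. It projects injectively to $G$ and densely to $H$.

Thus $M=\tau^{-1}(W)$ is a model set, and it satisfies (1), (2) and (3). Finally, $W'=\tau(\Lambda)W\cap W\tau(\Lambda)$ is a symmetric relatively compact neighbourhood of the identity. The model set $M'=\tau^{-1}(W')$ satisfies $\Lambda\subset M'\subset\Lambda M\subset\Lambda^5$.
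\end{proof}

\begin{remark}\label{Remark: Negligible}
Suppose that $N=M\setminus\Lambda^2$ is not empty, and let $D$ be as in the definition of negligible sets. Finitely many left translates of $N$ cannot cover $D$, so they cannot cover $\Lambda$. Moreover, the sets $Nd^{-1}$ with $d\in D$ lie in $\Lambda^5$, and each point belongs to boundedly many of them. So $N$ is null for every right-invariant finitely additive measure on the subsets of $\Gamma$ that is finite on $\Lambda$. For $G=\mathbb{Z}$, this says that $N$ has upper Banach density zero.
\end{remark}

\section{An approximate lattice attaining all four exponents}\label{Section: Example}

\begin{proof}[End of the proof of Theorem \ref{Theorem: Main}]
Let $k$ be an algebraic closure of $\mathbb{F}_3$ and let $Q=\SL_2(k)$. This countable group is locally finite and perfect, and has no proper subgroup of finite index. By the Jordan--Schur theorem, the image of $Q$ in a unitary group $U(n)$ is virtually abelian, hence trivial. So every homomorphism from $Q$ to a compact group is trivial. Let $G$ be the discrete amenable group $Q\times\mathbb{Z}/100\mathbb{Z}$. Lemma \ref{Lemma: Model sets in lattices}, applied to $\Gamma=G$, shows that every model set of $G$ is a union of cosets $Q\times\{j\}$, one of which is $Q\times\{0\}$.

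Choose $P\subset k^\times$ containing $2$ and exactly one element of each pair $\{x,-x\}$. Let
$$A=\{g\in Q:\tr g\in P\}.$$
This set contains the identity matrix $I$. It is symmetric because $\tr g^{-1}=\tr g$. Since $A$ is disjoint from $-A$, we have $-I\notin A^2$. Pick $f_1,\ldots,f_4\in Q$ spanning the space of $2\times2$ matrices. For every $g\in Q$, some $\tr(gf_i)$ is non-zero, and then $gf_i$ or $-gf_i$ lies in $A$. So $A$ is syndetic in $Q$. Therefore
$$\Lambda=\big(A\times\{1,-1\}\big)\cup\big(\{I\}\times\{0,10,-10\}\big)$$
is a symmetric syndetic subset of $G$ containing $e$. As $G$ is amenable, $\Lambda$ is a strong approximate lattice. We go through the four exponents.

(1) For every model set $M$, the set $M\setminus\Lambda$ contains $(Q\setminus\{I\})\times\{0\}$. It is not negligible, since every infinite subset of $G$ has a translate meeting $Q\times\{0\}$ in an infinite set.

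(2) The set $\Lambda^2\subset A^2\times\mathbb{Z}/100\mathbb{Z}$ contains no coset of $Q$. So it contains no translate of a model set.

For (3) and (4), consider a product of at most four elements of $\Lambda$. The factors from $A\times\{1,-1\}$ contribute some integer $a$ to its second coordinate, and the others contribute $10b$. Here $|a|+|b|\leq4$, so the class of $a+10b$ modulo $100$ determines $a$ and $b$. When $a=0$, the number of factors from $A\times\{1,-1\}$ is even.

(3) A product of three elements that lies in $Q\times\{0\}$ has $a=0$. So it has at most two factors from $A\times\{1,-1\}$. Thus $(-I,0)\notin\Lambda^3$, and $\Lambda^3$ contains no model set.

(4) A product of four elements that lies in $Q\times\{10\}$ has $a=0$ and $b=1$. Again it has at most two factors from $A\times\{1,-1\}$. Thus $(-I,10)\notin\Lambda^4$, whereas every model set containing $\Lambda$ contains $Q\times\{10\}$.
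\end{proof}

\section{Cubes without model sets inside lattices}\label{Section: Lattices}

\subsection{Reduction to discrete groups}

\begin{definition}
A subset $\Lambda$ of a countable group $\Gamma$ is a \emph{witness} if:
\begin{enumerate}
\item $\Lambda$ is symmetric, syndetic and contains $e$;
\item the closure of $\{\gamma\Lambda:\gamma\in\Gamma\}$ in $\{0,1\}^\Gamma$ carries a $\Gamma$-invariant Borel probability measure;
\item $\Lambda^3$ is not a Bohr neighbourhood.
\end{enumerate}
\end{definition}

\begin{lemma}\label{Lemma: Reduction}
Let $\Gamma$ be a lattice in $G$. Suppose that a quotient of a finite index subgroup of $\Gamma$ contains a witness. Then the conclusion of Theorem \ref{Theorem: Lattices} holds.
\end{lemma}

\begin{proof}
Replacing $\Gamma$ with the finite index subgroup, we have a surjection $q:\Gamma\to\bar\Gamma$ and a witness $\bar\Lambda\subset\bar\Gamma$. The set $\Lambda=q^{-1}(\bar\Lambda)$ is symmetric and syndetic in $\Gamma$. The map $Y\mapsto q^{-1}(Y)$ carries the measure in (2) to a proper $\Gamma$-invariant probability measure $\mu$ on $\Omega_\Lambda$. Then $\int_{G/\Gamma}g_*\mu\,d(g\Gamma)$ is a proper $G$-invariant probability measure on $\Omega_\Lambda$. So $\Lambda$ is a strong approximate lattice. If $\Lambda^3$ contained a model set, then $\bar\Lambda^3=q(\Lambda^3)$ would be a Bohr neighbourhood by Lemmas \ref{Lemma: Model sets in lattices} and \ref{Lemma: Bohr}.
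\end{proof}

In Theorem \ref{Theorem: Lattices}, hypothesis (1) implies hypothesis (2). Indeed, lattices in connected Lie groups are finitely generated (see \cite{GS20}), and the kernel of $\Ad$ is central. So either $\Ad(\Gamma)$ is not virtually abelian, or $\Gamma$ is finitely generated and virtually nilpotent, hence linear.

Let then $\Gamma$ be a finitely generated linear group that is not virtually abelian. If $\Gamma$ is not virtually soluble, then neither is the identity component of its Zariski closure. We may pass to a finite index subgroup and to a quotient. So it suffices to find a witness in the following two cases:
\begin{itemize}
\item[(I)] $\Gamma$ is virtually soluble;
\item[(II)] $\Gamma$ is Zariski-dense in a non-trivial connected semi-simple group $\mathbf{S}$ with trivial centre, over an algebraically closed field.
\end{itemize}
In case (II), every finite index subgroup of $\Gamma$ contains a free group of infinite rank, by the Tits alternative \cite{Tit72}. In both cases, $\Gamma$ is residually finite by Malcev's theorem and has an element $s$ of infinite order. Fix a normal subgroup $N$ of finite index such that
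$$s^j\notin N\qquad(1\leq j\leq12).$$

\subsection{A character that is not Bohr continuous}
Let $\mathbb{T}$ denote the unit circle in $\mathbb{C}$.

\begin{lemma}\label{Lemma: Character}
There are a subgroup $L\subset N$, a homomorphism $\chi:L\to\mathbb{T}$ and finite symmetric sets $R_1,R_2,\ldots\subset L$ such that:
\begin{enumerate}
\item $|\chi(r)-1|\geq1$ for all $r\in R:=\bigcup_nR_n$;
\item every Bohr neighbourhood in $\Gamma$ meets $R_n$ for all large $n$.
\end{enumerate}
In case (II), we can also take $\chi(L)=\{1,-1\}$ and the $R_n$ pairwise disjoint.
\end{lemma}

\begin{proof}
In case (I), let $\Gamma_n$ be the intersection of $N$ with all subgroups of index at most $n$ in $\Gamma$. These subgroups decrease and have finite index, so none of them is abelian. From some $n_0$ on, they are soluble of constant derived length $d\geq2$. Let $L$ be the abelian group $\Gamma_{n_0}^{(d-1)}$. For $n\geq n_0$, choose $r_n\neq e$ in $\Gamma_n^{(d-1)}\subset L\cap[\Gamma_n,\Gamma_n]$.

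A virtually soluble compact Lie group is virtually abelian. So if $\rho$ is a finite-dimensional unitary representation of $\Gamma$, then $\rho(\Gamma_n)$ is abelian for large $n$, and $\rho(r_n)=1$. Every Bohr neighbourhood thus contains $r_n$ for large $n$.

On the other hand, $\operatorname{Re}\chi(r_n)$ has mean zero for the Haar probability measure on the dual group of $L$. Hence the set of $\chi$ with $\operatorname{Re}\chi(r_n)\leq1/2$ has measure at least $1/3$. Some $\chi$ therefore belongs to infinitely many of these sets. Take for $R_1,R_2,\ldots$ the corresponding sets $\{r_n,r_n^{-1}\}$.

In case (II), let $x_1,x_2,\ldots\in N$ generate a free group freely. Choose pairwise disjoint sets $J_n$ of indices with $|J_n|=n+1$, and put
$$R_n=\{(x_i^{-1}x_j)^2:i,j\in J_n,\ i\neq j\},\qquad L=\Big\langle\bigcup_nR_n\Big\rangle.$$
Send the $x_i$ to pairwise anticommuting involutions in a real Clifford algebra. Every element of $R$ is then sent to $-1$, which defines $\chi$. Let $\rho$ be a homomorphism from $\Gamma$ to a compact group and let $U$ be a neighbourhood of the identity. Choose a neighbourhood $V$ with $(V^{-1}V)^2\subset U$. For large $n$, two of the $\rho(x_i)$ with $i\in J_n$ lie in the same left translate of $V$. So $R_n$ meets $\rho^{-1}(U)$.
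\end{proof}

Let $\Theta$ be the non-empty compact space of maps $\theta:\Gamma\to\overline{\chi(L)}$ such that $\theta(gl)=\theta(g)\chi(l)$ for all $g\in\Gamma$ and $l\in L$. Such a map gives a large set $P$ with $P^{-1}P\cap R=\emptyset$. Approximate subgroups are symmetric, however, so we must control products in both orders.

\begin{lemma}\label{Lemma: Two-sided}
There are a syndetic set $A\subset sN$ and a finite index normal subgroup $N'\subset N$ of $\Gamma$ such that $A^{-1}A\cup AA^{-1}$ is disjoint from $R\cap N'$.
\end{lemma}

\begin{proof}
Fix $\theta\in\Theta$ and let $P=\{g:|\theta(g)-1|<1/2\}$. Then $P^{-1}P\cap R=\emptyset$. By compactness, there is a finite set $T\subset L$ such that $gT$ meets $P$ for every $g\in\Gamma$. Partition $\mathbb{T}$ into seven arcs of length $2\pi/7<1$. Let $c(g)\in\{1,\ldots,7\}$ be the number of the arc that contains $\theta(g^{-1})$. If $gg'^{-1}\in R$, then $c(g)\neq c(g')$.

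Choose $u_1,\ldots,u_7\in N$ with the sets $u_iT$ pairwise disjoint. By residual finiteness, we can choose $N'$ so that the $7|T|$ elements $u_it$ are distinct modulo $N'$. For each $g\in sN'$, pick $t(g)\in T$ such that
$$a(g):=g\,u_{c(g)}\,t(g)\in P.$$
The set $A=\{a(g):g\in sN'\}$ is syndetic and contained in $sN\cap P$. So $A^{-1}A\cap R=\emptyset$. If $a(g)a(g')^{-1}\in N'$, then $c(g)=c(g')$ and $t(g)=t(g')$. In that case $a(g)a(g')^{-1}=gg'^{-1}\notin R$.
\end{proof}

The next observation reduces a cube to squares. Suppose that $A_1\subset sN$, $B\subset s^4N$ and $\Lambda=\{e\}\cup A_1\cup A_1^{-1}\cup B\cup B^{-1}$. Then
\begin{equation}\label{Equation: Cube}
\Lambda^3\cap N\subset\{e\}\cup A_1^{-1}A_1\cup A_1A_1^{-1}\cup B^{-1}B\cup BB^{-1}.
\end{equation}
Indeed, if $|a|+|b|\leq3$, then $s^{a+4b}\in N$ only when $a=b=0$.

\subsection{Construction of a witness}

\begin{proof}[Proof of Theorem \ref{Theorem: Lattices} in case (I)]
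Let $\Lambda=\{e\}\cup A\cup A^{-1}$. By \eqref{Equation: Cube} and Lemma \ref{Lemma: Two-sided}, the set $\Lambda^3\cap N'$ is disjoint from $R$. So $\Lambda^3$ is not a Bohr neighbourhood. The invariant measure exists because $\Gamma$ is amenable. Thus $\Lambda$ is a witness.
\end{proof}

In case (II) there is no reason for this set to have an invariant measure on its orbit closure. We remove from it a sparse sequence of balls and fill these with patches of an invariant random set.

\begin{proof}[Proof of Theorem \ref{Theorem: Lattices} in case (II)]
For $\theta\in\Theta$ put $Y_\theta=\{g\in N:\theta(g)=1\}$. Then $Y_\theta^{-1}Y_\theta\cap R=\emptyset$. Choose the values of $\theta$ on a set of representatives of $\Gamma/L$ independently and uniformly in $\{1,-1\}$. This defines a probability measure on $\Theta$ that is invariant under left translations. The law of $Y_\theta$ is therefore $N$-invariant.

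Let $F_k$ be the ball of radius $k$ about $e$ for a left-invariant word metric on $\Gamma$. If $r\in R$ and $g\in N$, then $g$ or $gr$ lies in $Y_\theta$. So there is $\ell\geq1$ such that every ball $gF_\ell$ meets $A$ and all the sets $Y_\theta$. Fix a sequence $(\theta_k)_{k\geq\ell}$ every tail of which is dense in $\Theta$.

\emph{Choice of the balls.} We choose elements $g_k\in s^4N$ and increasing indices $n_k$ by induction on $k\geq\ell$. Write $E_k=g_kF_k$ and $E_{<k}=\bigcup_{\ell\leq j<k}E_j$, and let
$$Z_k=\Big(F_{6\ell+2}\cup\bigcup_{\ell\leq j<k}R_{n_j}\Big)\setminus\{e\}.$$
First choose $g_k$ such that:
\begin{itemize}
\item $E_k$ is disjoint from $E_{<k}$, $E_{<k}^{-1}$ and $E_k^{-1}$;
\item $Z_k$ is disjoint from $E_kE_k^{-1}$, $E_kE_{<k}^{-1}$ and $E_k^{-1}E_{<k}$.
\end{itemize}
This amounts to avoiding finitely many equations in $g$, of the forms $g=f$, $gfg=f'$, and $gfg^{-1}=z$ with $z\neq e$. None of them holds identically on $\mathbf{S}$. For the second form, this is because squaring is not constant on $\mathbf{S}$. For the third, it is because the centre is trivial. Since $\mathbf{S}$ is irreducible and $s^4N$ is Zariski-dense, a suitable $g_k$ exists. Next choose $n_k$ so large that $R_{n_k}$ is disjoint from the finite set $E_{<k+1}E_{<k+1}^{-1}\cup E_{<k+1}^{-1}E_{<k+1}$.

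Put $E=\bigcup_kE_k$ and $R'=\bigcup_kR_{n_k}$. The $E_k$ are pairwise disjoint, and $E\cap E^{-1}=\emptyset$. Since the sets $Z_k$ are symmetric, we also have
\begin{equation}\label{Equation: Sparse}
EE^{-1}\cap(F_{6\ell+2}\cup R')=\{e\},\qquad E_j^{-1}E_k\cap R'=\emptyset\quad(j\neq k).
\end{equation}
Define
$$A_1=A\setminus(E\cup E^{-1}),\qquad B=\bigcup_kg_k(Y_{\theta_k}\cap F_k)\subset s^4N,$$
and $\Lambda=\{e\}\cup A_1\cup A_1^{-1}\cup B\cup B^{-1}$. We check that $\Lambda$ is a witness.

\emph{Syndeticity.} Take $g\in\Gamma$. Suppose first that $gF_{3\ell+1}$ meets some $E_k$. Every point of $E_k$ is within distance $\ell$ of the centre of a ball of radius $\ell$ contained in $E_k$, and that ball meets $B$. So $g$ is within distance $5\ell+1$ of $B$.

Suppose now that $gF_{3\ell+1}$ is disjoint from $E$. This ball contains two disjoint balls of radius $\ell$, hence two distinct points $a,a'\in A$. As $a^{-1}a'\in F_{6\ell+2}\setminus\{e\}$, \eqref{Equation: Sparse} shows that they cannot both lie in $E^{-1}$. So one of them lies in $A_1$.

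\emph{The invariant measure.} We have $\Lambda\cap E=B$, so $g_k^{-1}\Lambda\cap F_k=Y_{\theta_k}\cap F_k$ for all $k$. Hence every $Y_\theta$ lies in the orbit closure of $\Lambda$. Averaging the law of $Y_\theta$ over $\Gamma/N$ gives a $\Gamma$-invariant probability measure on this closure.

\emph{The cube.} By \eqref{Equation: Sparse} and the relation $Y_\theta^{-1}Y_\theta\cap R=\emptyset$, both $BB^{-1}$ and $B^{-1}B$ are disjoint from $R'$. Together with \eqref{Equation: Cube} and Lemma \ref{Lemma: Two-sided}, this shows that $\Lambda^3\cap N'$ is disjoint from $R'$. By Lemma \ref{Lemma: Character}(2), $\Lambda^3$ is not a Bohr neighbourhood.
\end{proof}

\subsection{Virtually abelian lattices}

\begin{proof}[Proof of Proposition \ref{Proposition: Abelian}]
A $\star$-approximate lattice $\Lambda\subset\mathbb{Z}$ is syndetic by Lemma \ref{Lemma: Known}. If the answer to Katznelson's question is positive, then $\Lambda+\Lambda=\Lambda-\Lambda$ is a Bohr neighbourhood. It therefore contains a model set with $H$ compact.

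If the answer is negative, take a syndetic $A\subset\mathbb{Z}$ such that $A-A$ is not a Bohr neighbourhood. Put $\Lambda=\{0\}\cup(4A+1)\cup(-4A-1)$. Then
$$(\Lambda+\Lambda+\Lambda)\cap4\mathbb{Z}=4(A-A),$$
so $\Lambda$ is a witness in the amenable group $\mathbb{Z}$. An infinite finitely generated virtually abelian group has a finite index subgroup that maps onto $\mathbb{Z}$. We conclude by Lemma \ref{Lemma: Reduction} and Theorem \ref{Theorem: Lattices}.
\end{proof}

\section{A model set with no strong power}\label{Section: No strong power}

\begin{proof}[Proof of Proposition \ref{Proposition: No strong power}]
Let $F$ be free on $a$ and $b$, with word length $|\cdot|$. Put $d(e)=0$. For $g\neq e$, let $d(g)$ be the element of $\{2,3,4\}$ congruent to $|g|$ modulo $3$. The function $d$ is symmetric. It is subadditive because its non-zero values lie in $[2,4]$. Let $x\mapsto x^*$ be the Galois conjugation of $\mathbb{Z}[\sqrt2]$, and put $M_t=\{x\in\mathbb{Z}[\sqrt2]:|x^*|<t\}$. Define
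$$\Lambda=\{(g,x)\in F\times\mathbb{Z}[\sqrt2]:x\in M_{10-d(g)}\}.$$

Let $\widehat F$ be the profinite completion of $F$. The homomorphism $\tau(g,x)=(g,x^*)$ to $H=\widehat F\times\mathbb{R}$ is injective and has dense image. Its graph is a lattice in $(F\times\mathbb{R})\times H$. So $\Lambda$ is the model set with window $\tau(\Lambda)\cup(\widehat F\times(-6,6))$. It contains $F\times M_6$, which is strong because $\mathbb{R}$ is amenable. Hence $\Lambda$ is a $\star$-approximate lattice. The subadditivity of $d$ and the density of the conjugates $x^*$ in $\mathbb{R}$ give
$$\Lambda^n=\{(g,x):x\in M_{10n-d(g)}\}.$$

By Weyl's equidistribution theorem, $M_t$ has density $t/\sqrt2$, uniformly over long intervals. So does every limit of translates of $M_t$. For $X\in\Omega_{\Lambda^n}$ and $g\in F$, the fibre $\{x:(g,x)\in X\}$ therefore has a density, which we write as $(10n-d_X(g))/\sqrt2$. The map $X\mapsto d_X$ is Borel and $F$-equivariant. It takes values in the closure $\mathcal{D}$ of the set of left translates of $d$ in $\{0,2,3,4\}^F$. It now suffices to prove that $\mathcal{D}$ has no $F$-invariant probability measure.

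Orient every edge of the Cayley tree of $F$ towards $e$. The direction of an edge is determined by the values of $d$ at its two ends. Applying the same rule to any element of $\mathcal{D}$ orients all edges, equivariantly, with at most one edge leaving each vertex. For an invariant probability measure $\mathbb{P}$ on $\mathcal{D}$ we would have
$$\mathbb{P}(e\to a)+\mathbb{P}(e\to a^{-1})=\mathbb{P}(e\to a)+\mathbb{P}(a\to e)=1,$$
and likewise for $b$. The expected number of edges leaving $e$ would be $2$, a contradiction.
\end{proof}

\end{document}
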